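\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tB}{\widetilde{B}}

\begin{document}

\title[Coverings and the Hard Lefschetz Theorem]{Coverings of Projective Manifolds and the Hard Lefschetz Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct coverings of projective manifolds on which the hard Lefschetz map is not surjective. They contain no compact curve, and they are not homotopy equivalent to any holomorphically convex K\"ahler manifold of the same dimension. Kodaira's vanishing theorem fails on them for every ample line bundle. A related construction shows that Lefschetz surjectivity on holomorphically convex manifolds does not extend to unitary local systems of infinite rank, even up to closure.
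\end{abstract}

\maketitle

\section{Introduction}
Let $\pi:Y\to X$ be a connected covering of a projective manifold of dimension $n$. Let $\omega$ be a K\"ahler form and $L$ an ample line bundle on $X$. If $Y$ is holomorphically convex, its ordinary cohomology has the following two properties.
\begin{description}
\item[Hard Lefschetz] The map $\omega^{n-r}:H^r(Y,\bC)\to H^{2n-r}(Y,\bC)$ is surjective for every $r\leq n$.
\item[Vanishing] $H^q(Y,K_Y\otimes\pi^\ast L)=0$ for every $q>0$.
\end{description}
The first comes from the decomposition theorem (see \S\ref{sec_convex}), and the second is due to S. Nakano \cite{Nakano}. Many coverings are not holomorphically convex. Universal coverings are so when the fundamental group is linear \cite{EKPR}, but a counterexample in general has recently been announced \cite{OpenAI}. One is led to ask whether the two cohomological consequences survive.
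\begin{question}\label{question_main}
Do hard Lefschetz and vanishing hold on every covering of a projective manifold?
\end{question}
There is some evidence in favor of this. The classical coverings which are not holomorphically convex are the Cousin groups lying over an abelian variety. They have both properties, because their cohomology is pulled back from the abelian variety and they are weakly $1$-complete. On an arbitrary covering, hard Lefschetz holds for reduced $L^2$-cohomology (M. Gromov \cite{Gromov}) and vanishing holds for $L^2$-cohomology (J.-P. Demailly \cite{Demailly}). T. Napier \cite{Napier} proved that every covering is convex with respect to the sections of a high power of $L$. For Lefschetz theorems on other noncompact K\"ahler manifolds, see T. Ohsawa \cite{Ohsawa} and K. Takegoshi \cite{Takegoshi}. In the opposite direction, infinite chains of compact curves are known to cause analytic pathologies. For instance, M. Col\c{t}oiu and C. Joi\c{t}a \cite{CJ} found a covering of a $1$-convex surface with non-separated coherent cohomology.

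This paper has two aims.
\begin{enumerate}
\item We answer both parts of Question \ref{question_main} in the negative, by a covering without compact curves. As far as we know, this is the first covering of a projective manifold whose holomorphic convexity is ruled out by its homotopy type and dimension alone.
\item We study the same problem for unitary coefficients. On a compact K\"ahler manifold, Gromov's argument gives hard Lefschetz for the reduced cohomology of every local system of Hilbert spaces. We show that its surjective half does not carry over to holomorphically convex manifolds.
\end{enumerate}

We take for $X$ an abelian scheme over a compact curve $B$. The covering $Y$ maps onto an open Riemann surface $B'$, and it has the following features.
\begin{enumerate}
\item The fibers of $\varphi:Y\to B'$ are infinite cyclic coverings of simple abelian varieties (Proposition \ref{prop_basic}).
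\item Each fiber is homotopy equivalent to a real torus of dimension $2n-3$. The monodromy fixes the top class of this torus, and no product of invariant classes of lower degree reaches that class (Proposition \ref{prop_ring}).
\item The variation of the complex structure of the fibers makes $Y$ pseudoconcave along each of them (Proposition \ref{prop_concave}).
\end{enumerate}
The second feature is related to the failure of hard Lefschetz on nilmanifolds \cite{BG}. The idea behind the third, that variation over the base restricts growth along the fibers, goes back to H. Skoda \cite{Skoda}. Our main result is as follows.

\begin{thm}\label{thm_main}
For every $n\geq4$ there are a projective manifold $X$ of dimension $n$, a connected covering $\pi:Y\to X$, and a holomorphic submersion $\varphi:Y\to B'$ onto an open Riemann surface with the following properties. The manifold $Y$ has the homotopy type of a finite complex and contains no compact analytic subset of positive dimension. Moreover:
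\begin{description}
\item[Hard Lefschetz] Some class in $H^{2n-3}(Y,\bC)$ is not a polynomial in classes of lower degree. In particular
$$\eta^{n-3}:H^3(Y,\bC)\to H^{2n-3}(Y,\bC)$$
is not surjective for any $\eta\in H^2(Y,\bC)$.
\item[Homotopy Type] $Y$ is not homotopy equivalent to any holomorphically convex K\"ahler manifold of dimension less than $2n-3$.
\item[Vanishing] For every ample line bundle $L$ on $X$,
$$\dim H^1(Y,K_Y\otimes\pi^\ast L)=\infty.$$
\item[Torsion Freeness and Injectivity] For every such $L$, the sheaf $R^1\varphi_\ast(K_Y\otimes\pi^\ast L)$ has torsion at every point. For $l\gg0$ there is a nonzero $s\in H^0(X,L^l)$ such that
$$\times s:H^1(Y,K_Y\otimes\pi^\ast L)\to H^1(Y,K_Y\otimes\pi^\ast L^{l+1})$$
is not injective.
\end{description}
\end{thm}
The last item says that the analogues of J. Koll\'ar's theorems \cite{Kollar} fail too. Taking products gives a failure of hard Lefschetz for every pair $(n,r)$ with $3\leq r<n$ (Corollary \ref{cor_all_r}). Our coverings are not Galois, and we do not settle Question \ref{question_main} for Galois coverings.

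For unitary coefficients we prove the following.
\begin{thm}\label{thm_unitary}
There are a projective manifold $X$ of dimension $7$, a holomorphically convex covering $Z\to X$ and a unitary local system $\cU$ of separable Hilbert spaces on $Z$ such that, for every K\"ahler form $\omega$ on $X$, the image of
$$\omega^4:\overline{H}^3(Z,\cU)\to\overline{H}^{11}(Z,\cU)$$
is not dense.
\end{thm}

Section 2 contains the construction of $X$ and $Y$. In Section 3 we compare the cohomology ring of $Y$ with that of a holomorphically convex manifold. Section 4 treats pseudoconcavity and completes the proof of Theorem \ref{thm_main}. Theorem \ref{thm_unitary} is proved in Section 5.

{\bf Notation:} Coverings are unramified, and no growth condition is imposed on cohomology. For a local system $\cU$ of Hilbert spaces, $\overline{H}^j(Z,\cU)$ is the space of smooth closed $\cU$-valued $j$-forms modulo the closure of the exact forms in the $C^\infty$ topology.

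\section{An abelian scheme and its coverings}
\subsection{An abelian scheme with large monodromy}\label{sec_scheme}
Fix $g\geq3$. Let $\Lambda=\bZ^{2g}$ carry the standard symplectic form $Q$, with symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$, so that $Q(a_i,b_j)=\delta_{ij}$. Put $V=\Lambda\otimes\bR$ and let $\Gamma\subset{\rm Sp}(\Lambda)$ be the principal congruence subgroup of level $3$. The moduli space $\cA_g(3)$ of principally polarized abelian varieties with symplectic level $3$ structure is smooth and quasi-projective. It has fundamental group $\Gamma$ and carries a universal family.

\begin{lem}\label{lem_curve}
There is a smooth connected projective curve $B\subset\cA_g(3)$ such that $\rho:\pi_1(B)\to\Gamma$ is surjective and every point of $B$ corresponds to a simple abelian variety.
\end{lem}
\begin{proof}
Embed the Satake compactification of $\cA_g(3)$ in a projective space. Its boundary has codimension $g$. The non-simple abelian varieties form countably many subvarieties, each of codimension at least $g-1\geq2$. A very general linear section $B$ of dimension one misses the boundary and all these subvarieties. It is smooth and connected by Bertini's theorem. Finally, for a general linear curve section of a smooth connected quasi-projective variety, the map of fundamental groups is surjective by the Zariski--Lefschetz theorem \cite[Part II, \S5.1]{GM}.
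\end{proof}

Let $X\to B$ be the restriction of the universal family. It is a projective manifold of dimension $n=g+1$. We will use its standard uniformization. Let $\tB$ be the universal covering of $B$. Each $z\in\tB$ determines a complex structure $J_z$ on $V$, real analytic in $z$, with
\begin{align}\label{align_J}
Q(x,J_zx)>0\quad(x\neq0),\qquad J_{\gamma z}=\rho(\gamma)J_z\rho(\gamma)^{-1}\quad(\gamma\in\pi_1(B)).
\end{align}
The product $\cV=V\times\tB$ is a holomorphic vector bundle on $\tB$ with fibers $(V,J_z)$, and its constant sections are holomorphic. Since $a_1,\dots,a_g$ span a Lagrangian subspace of $V$, they form a holomorphic frame of $\cV$. We have $X=\cV/(\Lambda\rtimes\pi_1(B))$, where
$$(\lambda,\gamma)\cdot(x,z)=(\rho(\gamma)x+\lambda,\gamma z).$$

\subsection{The covering $Y$ and its basic properties}
Put $t=Q(a_1,-):V\to\bR$, $V'=\ker t$ and $\Lambda'=\Lambda\cap V'$. The lattice $\Lambda'$ has basis $a_1,\dots,a_g,b_2,\dots,b_g$. For $v$ in the set
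$$\Sigma=\{3a_2,\dots,3a_g,3b_2,\dots,3b_g\}$$
consider the Eichler transvection
\begin{align}\label{align_E}
E_v(x)=x+Q(v,x)a_1+Q(a_1,x)v.
\end{align}
Since $Q(a_1,v)=0$, the map $E_v$ is symplectic and fixes both $a_1$ and $t$. It belongs to $\Gamma$, so we can choose $\gamma_v\in\pi_1(B)$ with $\rho(\gamma_v)=E_v$.

\begin{defn}
Let $\Phi\subset\pi_1(B)$ be the subgroup generated by the $\gamma_v$, $v\in\Sigma$. It preserves $\Lambda'$. Set
$$Y=\cV/(\Lambda'\rtimes\Phi),\qquad B'=\tB/\Phi.$$
We write $\pi:Y\to X$ and $\varphi:Y\to B'$ for the natural maps. For $b\in B'$, let $Y_b=\varphi^{-1}(b)$ and let $X_b$ be the fiber of $X$ over the image of $b$ in $B$.
\end{defn}

\begin{prop}\label{prop_basic}
The Riemann surface $B'$ is open and homotopy equivalent to a finite graph. The map $Y_b\to X_b$ is an infinite cyclic covering. The manifold $Y$ has the homotopy type of a finite complex and contains no compact analytic subset of positive dimension.
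\end{prop}
\begin{proof}
The group $\rho(\Phi)$ fixes $a_1$, whose $\Gamma$-orbit is infinite. Hence the finitely generated group $\Phi$ has infinite index in $\pi_1(B)$, which gives the first claim. The second holds because $\Lambda/\Lambda'\simeq\bZ$. Up to homotopy, $Y$ is thus a bundle over a finite graph with fiber the compact torus $V'/\Lambda'$.

An irreducible compact analytic subset of $Y$ lies in some $Y_b$. It is finite over $X_b$, hence projective. If it has positive dimension, we get a nonconstant map $C\to Y_b$ from a smooth projective curve. As $X_b$ is simple, the Jacobian of $C$ maps onto $X_b$. So the image of $H_1(C,\bZ)$ has finite index in $\Lambda$. This is impossible, since that image lies in $\Lambda'$.
\end{proof}

\section{The Lefschetz map}
\subsection{Holomorphically convex K\"ahler manifolds}\label{sec_convex}
We recall the relative hard Lefschetz theorem for K\"ahler morphisms.
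\begin{thm}[\cite{Saito,Mochizuki}]\label{thm_RHL}
Let $(M,\omega)$ be a K\"ahler manifold of dimension $N$, and let $\phi:M\to M'$ be a proper holomorphic map to a complex manifold. Let $P_i$ be the $i$-th perverse cohomology sheaf of $R\phi_\ast\bC_M[N]$. Then $\omega^i:P_{-i}\to P_i$ is an isomorphism for every $i\geq0$.
\end{thm}
The next consequence is standard. We include the argument because the statement on homotopy types depends on it.
\begin{prop}\label{prop_convex}
Let $(M,\omega)$ be a connected holomorphically convex K\"ahler manifold of dimension $N$. Then $\omega^k:H^{N-k}(M,\bC)\to H^{N+k}(M,\bC)$ is surjective for every $k\geq0$.
\end{prop}
\begin{proof}
The Remmert reduction of $M$ is a Stein space of finite dimension, so there is a proper holomorphic map $\phi:M\to\bC^l$. By Theorem \ref{thm_RHL} and Deligne's splitting criterion \cite{Deligne},
$$R\phi_\ast\bC_M[N]\simeq\bigoplus_iP_i[-i].$$
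Hence the perverse filtration on $H^{N+k}(M,\bC)$ has graded pieces $H^{k-i}(\bC^l,P_i)$. A perverse sheaf on a Stein manifold has no cohomology in positive degrees \cite[Theorem 10.3.8]{KS}, so only the pieces with $i\geq k$ occur.

For such $i$, the isomorphism $\omega^i:P_{-i}\to P_i$ factors through $\omega^k:P_{i-2k}\to P_i$. The latter is therefore a split epimorphism, and
$$\omega^k:H^{k-i}(\bC^l,P_{i-2k})\to H^{k-i}(\bC^l,P_i)$$
is surjective. These are the maps induced by $\omega^k:H^{N-k}(M,\bC)\to H^{N+k}(M,\bC)$ on the graded pieces. The filtration is finite, so the claim follows.
\end{proof}

\subsection{The cohomology ring of $Y$}
\begin{prop}\label{prop_ring}
There is a class $u\in H^{2g-1}(Y,\bC)$ outside the subring generated by the classes of degree less than $2g-1$.
\end{prop}
\begin{proof}
Let $H={\rm Hom}_\bR(V',\bC)$, so that $H^\bullet(Y_b,\bC)=\bigwedge^\bullet H$. Since $B'$ is homotopy equivalent to a graph, the Leray spectral sequence of the fiber bundle $\varphi$ has only two columns. Restriction to a fiber is therefore a surjective ring homomorphism
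\begin{align}\label{align_restriction}
H^\bullet(Y,\bC)\to\Big(\bigwedge\nolimits^\bullet H\Big)^\Phi.
\end{align}

Let $H_0\subset H$ be the annihilator of $a_1$. It has dimension $2g-2$. Choose $\tau\in H$ with $\tau(a_1)=1$. On $V'$, formula (\ref{align_E}) reads $E_v(x)=x+Q(v,x)a_1$. Thus $E_v^\ast$ is the identity on $H_0$, and
$$E_v^\ast\tau=\tau+e_v,\qquad e_v:=Q(v,-)|_{V'}.$$
The $e_v$, $v\in\Sigma$, form a basis of $H_0$. Write an element of $\bigwedge^\bullet H$ as $\xi_0+\tau\wedge\xi_1$ with $\xi_0,\xi_1\in\bigwedge^\bullet H_0$. It is invariant if and only if $e_v\wedge\xi_1=0$ for all $v\in\Sigma$, that is, if and only if $\xi_1\in\bigwedge^{2g-2}H_0$. Hence
$$\Big(\bigwedge\nolimits^\bullet H\Big)^\Phi=\bigwedge\nolimits^\bullet H_0\ \oplus\ \bigwedge\nolimits^{2g-1}H.$$

By (\ref{align_restriction}) there is $u\in H^{2g-1}(Y,\bC)$ with nonzero restriction to $Y_b$. Every class of lower degree restricts into the subring $\bigwedge^\bullet H_0$. This subring is zero in degree $2g-1$, so $u$ is not a polynomial in such classes.
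\end{proof}

\begin{cor}\label{cor_all_r}
Let $3\leq r<N$. There are a projective manifold of dimension $N$, a K\"ahler form $\omega$ on it and a connected covering $W$ of it such that $\omega^{N-r}:H^r(W,\bC)\to H^{2N-r}(W,\bC)$ is not surjective.
\end{cor}
\begin{proof}
Put $j=r-3$ and take $Y\to X$ of dimension $N-j\geq4$. For an elliptic curve $E$, the manifold $W=Y\times(\bC^\ast)^j$ covers $X\times E^j$. Let $\omega$ be a product K\"ahler form. Its class on $W$ is pulled back from $Y$. Let $\theta$ generate $H^j((\bC^\ast)^j,\bC)$. The class $u\times\theta$ has degree $2(N-j)-3+j=2N-r$. By the K\"unneth formula and Proposition \ref{prop_ring}, it is not divisible by $\omega$.
\end{proof}

\section{Pseudoconcavity and adjoint bundles}
\subsection{Holomorphic discs with boundary in a compact set}
\begin{lem}\label{lem_discs}
Every neighborhood of a point $z_0\in\tB$ contains a closed coordinate disc $\overline\Delta$ centered at $z_0$ with the following property. There is an $\bR$-linear map $x\mapsto\sigma_x$ from $V$ to the sections of $\cV$ which are continuous on $\overline\Delta$ and holomorphic on $\Delta$, such that
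$$\sigma_x(z_0)=x,\qquad t(\sigma_x)=0\ \textrm{ on }\partial\Delta.$$
\end{lem}
\begin{proof}
By (\ref{align_J}) we have $t(J_za_1)>0$, so the functions
$$r_i(z)=\frac{t(J_za_i)}{t(J_za_1)},\qquad 2\leq i\leq g,$$
are real analytic on $\tB$. Write a section in the holomorphic frame as $\sigma=\sum w_ia_i$. Since $t(a_i)=0$ for all $i$, the condition $t(\sigma)=0$ is equivalent to
\begin{align}\label{align_boundary}
{\rm Im}\,w_1=-\sum_{i\geq2}r_i\,{\rm Im}\,w_i.
\end{align}

{\bf Step 1: choice of the disc.} For $v=3b_2$ we have $E_v^{-1}a_2=a_2+3a_1$. As $E_v$ fixes $a_1$ and $t$, (\ref{align_J}) gives
$$r_2(\gamma_vz)=r_2(z)+3.$$
So $r_2$ is not constant, and by analyticity it is not constant on any nonempty open set. Fix a small circle around $z_0$ in a chart. Its small translates all meet it, and they sweep out a set with nonempty interior. Hence $r_2$ is not constant on at least one of them. Let $\Delta$ be the disc bounded by that circle. After a M\"obius transformation, $\Delta=\{|\zeta|<1\}$ and $\zeta(z_0)=0$.

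{\bf Step 2: construction of the sections.} Let $\mathcal S$ be the real vector space of sections which are continuous on $\overline\Delta$, holomorphic on $\Delta$ and satisfy (\ref{align_boundary}) on $\partial\Delta$. It is enough to show that evaluation at $z_0$ maps $\mathcal S$ onto $V$.

Let $w_2,\dots,w_g$ be arbitrary polynomials in $\zeta$. The right hand side of (\ref{align_boundary}) is smooth on $\partial\Delta$. The Schwarz formula gives a holomorphic $w_1$, continuous up to the boundary, which solves (\ref{align_boundary}) there, and ${\rm Re}\,w_1(0)$ can be prescribed freely. So the image of $\mathcal S$ contains $\bR a_1$ and maps onto $V/(\bR a_1+\bR J_{z_0}a_1)$.

Now take $w_2=\kappa\zeta^j$ with $\kappa\in\bC$ and $j\geq1$, and take $w_i=0$ for $i\geq3$. Then $w_2(0)=0$ and
$${\rm Im}\,w_1(0)=-\frac1{2\pi}\int_0^{2\pi}r_2(e^{i\theta})\,{\rm Im}(\kappa e^{ij\theta})\,d\theta.$$
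This is nonzero for some $\kappa$ and $j$, because $r_2$ is real and not constant on $\partial\Delta$. Hence the image contains $J_{z_0}a_1$ as well.
\end{proof}

\begin{prop}\label{prop_concave}
Let $F$ be a hermitian holomorphic line bundle on $Y$ and let $S$ be an open neighborhood of $b\in B'$. There is a compact set $K_0\subset\varphi^{-1}(S)$ such that, for every compact $K\subset Y_b$, there is a constant $C_K$ with
$$\sup_K|s|\leq C_K\sup_{K_0}|s|,\qquad\forall s\in H^0(\varphi^{-1}(S),F).$$
\end{prop}
\begin{proof}
Choose $z_0$ over $b$ and $\overline\Delta$ as in Lemma \ref{lem_discs}, inside a larger disc $\Delta'$ which maps into $S$. Let $K_0$ be the image of $V'\times\partial\Delta$ in $Y$. It is compact because $V'/\Lambda'$ is compact.

The pullback of $F$ to $\cV|_{\Delta'}\simeq\bC^g\times\Delta'$ is trivial. In a fixed trivialization $s$ becomes a holomorphic function $\tilde s$, and the maximum principle gives
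$$|\tilde s(x,z_0)|\leq\max_{z\in\partial\Delta}|\tilde s(\sigma_x(z),z)|,\qquad\forall x\in V.$$
The points on the right lie over $K_0$. Let $x$ run through a compact subset of $V$ whose image contains $K$. By linearity, the points $(\sigma_x(z),z)$ with $z\in\overline\Delta$ stay in a compact subset of $\cV|_{\Delta'}$. On that subset $|\tilde s|$ and $|s|$ are comparable, with constants independent of $s$.
\end{proof}

\subsection{Cohomology of adjoint bundles}
\begin{prop}\label{prop_extension}
Let $L$ be ample on $X$, let $F=K_Y\otimes\pi^\ast L$ and let $b\in B'$. Denote by $\mathcal E\subset H^0(Y_b,F)$ the subspace of sections which extend holomorphically to $\varphi^{-1}(S)$ for some neighborhood $S$ of $b$. Then $\mathcal E$ has infinite codimension.
\end{prop}
\begin{proof}
The bundle $K_X$ is trivial on $X_b$. For each $j\geq1$, the map $Y_b\to X_b$ factors through an isogeny of degree $j$, on whose source the pullback of $L$ has $j\,h^0(X_b,L)\geq j$ independent sections. So the Fr\'echet space $H^0(Y_b,F)$ has infinite dimension.

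Fix $S$ and take $K_0$ from Proposition \ref{prop_concave}. By Montel's theorem, the sections with $\sup_{K_0}|s|\leq1$ restrict to a relatively compact subset of $H^0(Y_b,F)$. Letting $S$ run through a countable basis of neighborhoods, we see that $\mathcal E$ lies in a countable union of compact sets. If $\mathcal E$ had finite codimension, then $H^0(Y_b,F)$ would itself be a countable union of compact sets. By Baire's theorem it would be locally compact, hence of finite dimension. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $g=n-1$, so that $2g-1=2n-3>3$. The general properties of $Y$ are in Proposition \ref{prop_basic}, and the first item is Proposition \ref{prop_ring}.

On a connected holomorphically convex K\"ahler manifold of dimension less than $2n-3$, every class of degree $2n-3$ is divisible by the K\"ahler class (Proposition \ref{prop_convex}). Its cohomology ring is therefore not isomorphic to that of $Y$. This gives the second item.

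For the last two items, fix $b\in B'$ and put $F=K_Y\otimes\pi^\ast L$. Since $B'$ is open, there is a holomorphic function $h$ on $B'$ whose divisor is the point $b$. The exact sequence
$$0\to F\stackrel{\varphi^\ast h}{\longrightarrow}F\to F|_{Y_b}\to0$$
has a connecting map $\delta:H^0(Y_b,F)\to H^1(Y,F)$, whose image is killed by $h$. The kernel of the composite
$$H^0(Y_b,F)\stackrel{\delta}{\to}H^1(Y,F)\to(R^1\varphi_\ast F)_b$$
is $\mathcal E$. By Proposition \ref{prop_extension}, the image of this composite has infinite dimension. Hence $\dim H^1(Y,F)=\infty$ and $(R^1\varphi_\ast F)_b$ has torsion.

For $l\gg0$ there is a nonzero $s\in H^0(X,L^l)$ which vanishes on $X_b$. Then $\pi^\ast s$ is divisible by $\varphi^\ast h$, so multiplication by $s$ kills the image of $\delta$.
\end{proof}

\section{Unitary local systems and the Lefschetz map}
\subsection{A local system of infinite rank}
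Take $X\to B$ as in \S\ref{sec_scheme} with $g=6$. Let $R=\bZ[\sqrt2]$ and identify $\bZ a_1+\dots+\bZ a_6$ with $R^3$. We let ${\rm GL}_3(R)$ act on $\bZ b_1+\dots+\bZ b_6$ by the dual representation. This embeds ${\rm GL}_3(R)$ in ${\rm Sp}(\Lambda)$, and the matrices congruent to the identity modulo $3$ land in $\Gamma$.

The inclusion $R\subset\bR$ gives coordinates $p_1,p_2,p_3$ on $R^3\otimes\bR$, and the conjugate embedding $\mu\mapsto\mu'$ gives $p_4,p_5,p_6$. Let $q_1,\dots,q_6$ be the dual coordinates on the span of the $b_i$, so that $Q=\sum dp_i\wedge dq_i$. Choose a unit $\epsilon>1$ of $R$ with $\epsilon\equiv1\pmod 3$. Put $\mu_1=3$ and $\mu_2=3\sqrt2$, and define elements of $\Gamma$ by
$$T(x_1,x_2,x_3)=(\epsilon^2x_1,\epsilon x_2,x_3),\qquad N_j(x_1,x_2,x_3)=(x_1,x_2,x_3+\mu_jx_1)\quad(j=1,2).$$

Let $\Psi\subset\pi_1(B)$ be generated by lifts $\gamma_0,\gamma_1,\gamma_2$ of $T,N_1,N_2$. There is a character $c:\Psi\to\bR_{>0}$ with
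\begin{align}\label{align_character}
\rho(\gamma)^\ast p_1=c(\gamma)p_1,\qquad\rho(\gamma)^\ast p_2=c(\gamma)^{1/2}p_2.
\end{align}
Its values on the generators are $c(\gamma_0)=\epsilon^2$ and $c(\gamma_1)=c(\gamma_2)=1$. Since $\rho(\Psi)$ acts reducibly on $V$, the group $\Psi$ has infinite index. Thus
$$Z=\cV/(\Lambda\rtimes\Psi)$$
is a covering of $X$ which is proper over the open Riemann surface $B''=\tB/\Psi$. In particular $Z$ is holomorphically convex.

The group $\Lambda\rtimes\Psi$ acts on the coordinate $p_1$ by affine maps. Composing with the standard unitary representation of the affine group on $U=L^2((0,\infty),ds)$, we obtain the action
$$((\lambda,\gamma)\cdot h)(s)=c(\gamma)^{1/2}e^{isp_1(\lambda)}h(c(\gamma)s).$$
Let $\cU$ be the resulting local system on $Z$. A $\cU$-valued form is a $U$-valued form $v$ on $\cV$ with $(\lambda,\gamma)^\ast v=(\lambda,\gamma)\cdot v$.

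Put $\Xi=dp_2\wedge Q^5$. This is a nonzero constant $11$-form divisible by $dp_1$, and $\rho(\gamma)^\ast\Xi=c(\gamma)^{1/2}\Xi$.

\begin{lem}\label{lem_class}
There are a positive function $y$ on $\tB$ and a smooth closed $\cU$-valued $11$-form $u$ on $Z$ whose restriction to $V\times\{z\}$ is $e^{isp_1-sy(z)}\,\Xi$.
\end{lem}
\begin{proof}
By (\ref{align_character}), the nonempty affine space $\{\xi\in\bigwedge^{10}V^\ast\mid dp_1\wedge\xi=\Xi\}$ is preserved by $c(\gamma)^{1/2}\rho(\gamma)^\ast$. We want smooth maps $y:\tB\to\bR_{>0}$ and $\xi:\tB\to\bigwedge^{10}V^\ast$ with
$$y(\gamma z)=c(\gamma)y(z),\qquad\rho(\gamma)^\ast\xi(\gamma z)=c(\gamma)^{-1/2}\xi(z),\qquad dp_1\wedge\xi=\Xi.$$
Such a pair $(\log y,\xi)$ is a section of a flat bundle of affine spaces over $B''$. The surface $B''$ is diffeomorphic to the interior of a disc with finitely many bands attached. Choose the section flat near the disc. Extend it over each band by convex interpolation, so that it depends only on the coordinate along the band. Regarding $\xi$ as a form on $\cV$, we then have $dy\wedge d\xi=0$. We also have $dp_1\wedge d\xi=-d\Xi=0$.

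Put $\zeta=p_1+iy$ and
$$u=e^{is\zeta}\,d\zeta\wedge\xi.$$
The function $s\mapsto e^{is\zeta}$ lies in $U$ and depends holomorphically on $\zeta$ in the upper half plane. Since $(\lambda,\gamma)^\ast\zeta=c(\gamma)\zeta+p_1(\lambda)$, the form $u$ is equivariant. It is closed because $d\zeta\wedge d\xi=0$, and it has the required restriction.
\end{proof}

\subsection{A functional vanishing on the Lefschetz image}
Let $U_0=\{h\in U\mid h/s\in U\}$. Let $w$ be a smooth $\Lambda$-equivariant $U$-valued form on $V$, viewed as a function $V\to U\otimes\bigwedge^\bullet V^\ast$. Using the Haar measure of mass one, set
$$\widehat w=\int_{V/\Lambda}e^{-isp_1(x)}w(x)\,dx\ \in\ U\otimes\bigwedge\nolimits^\bullet V^\ast.$$
On each bounded interval of values of $s$, multiplication by $s$ is a bounded operator and we may integrate by parts. This gives
\begin{align}\label{align_hat_d}
\widehat{dw}=is\,dp_1\wedge\widehat w.
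\end{align}
In particular, $\widehat{dw}$ has coefficients in $U_0$.

Now let $v$ be a smooth closed $\cU$-valued form on $Z$, and let $v_z$ be its restriction to $V\times\{z\}$. Integration along a fixed path from $z$ to $z'$ gives $v_{z'}-v_z=d(Iv)$, where $Iv$ is $\Lambda$-equivariant and depends linearly and continuously on $v$. By (\ref{align_hat_d}),
\begin{align}\label{align_closed}
dp_1\wedge\widehat{v_z}=0,\qquad\widehat{v_{z'}}-\widehat{v_z}=is\,dp_1\wedge\widehat{Iv}.
\end{align}
Equivariance and the change of variables $x\mapsto\rho(\gamma)x$ give
\begin{align}\label{align_equivariance}
\rho(\gamma)^\ast\widehat{v_{\gamma z}}(s)=c(\gamma)^{1/2}\,\widehat{v_z}(c(\gamma)s),\qquad\forall\gamma\in\Psi.
\end{align}
Fix $z_0\in\tB$. When $v$ has degree $11$, define $h_v\in U$ by
$$\widehat{v_{z_0}}\wedge dq_2=h_v\,\Xi\wedge dq_2.$$

\begin{lem}\label{lem_functional}
There is a continuous linear functional $\ell$ on the closed $\cU$-valued $11$-forms such that $\ell(u)\neq0$, and $\ell(v)=0$ whenever $h_v\in U_0$.
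\end{lem}
\begin{proof}
Write $c_0=\epsilon^2>1$. The map $T$ preserves volume and $T^\ast dq_2=\epsilon^{-1}dq_2$. Hence $T^\ast\eta\wedge dq_2=\epsilon\,\eta\wedge dq_2$ for every constant $11$-form $\eta$. By (\ref{align_equivariance}) it follows that
$$\widehat{v_{\gamma_0z_0}}(s)\wedge dq_2=h_v(c_0s)\,\Xi\wedge dq_2.$$
So (\ref{align_closed}) yields
$$h_v(c_0s)-h_v(s)=s\,k_v(s),$$
where $k_v\in U$ depends linearly and continuously on $v$. Define
$$\ell(v)=\int_1^{c_0}h_v(s)\frac{ds}{s}-\int_0^1k_v(s)\,ds.$$
This functional is continuous. Integrating $k_v$ over $(\delta,1)$ and letting $\delta\to0$, we find
$$\ell(v)=\lim_{\delta\to0}\int_\delta^{c_0\delta}h_v(s)\frac{ds}{s}.$$
The limit is zero if $h_v/s\in U$. For the form of Lemma \ref{lem_class} we have $h_u=e^{-sy(z_0)}$, so $\ell(u)=\log c_0$.
\end{proof}

\begin{lem}\label{lem_image}
Let $\omega$ be a K\"ahler form on $X$ and let $v$ be a smooth closed $\cU$-valued $3$-form on $Z$. Then $h_{\omega^4\wedge v}\in U_0$.
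\end{lem}
\begin{proof}
Let $\eta$ be the image of $\widehat{v_z}$ in $(U/U_0)\otimes\bigwedge^3V^\ast$. By (\ref{align_closed}) it is independent of $z$, and $dp_1\wedge\eta=0$. By (\ref{align_equivariance}) it is fixed by $N_1^\ast$ and $N_2^\ast$.

On the exterior algebra we have $N_j^\ast=\exp(\mu_jD+\mu_j'D')$, where the derivations $D$ and $D'$ are given by
$$D(dp_3)=dp_1,\quad D(dq_1)=-dq_3,\qquad D'(dp_6)=dp_4,\quad D'(dq_4)=-dq_6,$$
and vanish on the other basis covectors. A vector fixed by a unipotent operator is killed by its logarithm. The pairs $(\mu_1,\mu_1')=(3,3)$ and $(\mu_2,\mu_2')=(3\sqrt2,-3\sqrt2)$ are linearly independent, so $D\eta=0$.

For $i\neq2$, let $m_i\in U/U_0$ be the coefficient of $dp_2\wedge dp_i\wedge dq_i$ in $\eta$. From $dp_1\wedge\eta=0$ we get $m_i=0$ for $i\geq3$. The coefficient of $dp_2\wedge dp_1\wedge dq_3$ in $D\eta$ is $m_3-m_1$, so $m_1=0$ as well. Only the $m_i$ contribute to $Q^4\wedge\eta\wedge dq_2$. Hence
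\begin{align}\label{align_zero}
Q^4\wedge\eta\wedge dq_2=0.
\end{align}

The class of $\omega$ on a fiber of $X\to B$ is $\Gamma$-invariant, so it equals $\kappa Q$ for some $\kappa\in\bR$. Therefore $(\omega^4\wedge v)_{z_0}-\kappa^4Q^4\wedge v_{z_0}$ is the differential of a $\Lambda$-equivariant form. The lemma now follows from (\ref{align_hat_d}) and (\ref{align_zero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_unitary}]
If $v$ is exact, then $h_v\in U_0$ by (\ref{align_hat_d}). By Lemma \ref{lem_functional}, $\ell$ descends to a nonzero continuous functional on $\overline{H}^{11}(Z,\cU)$. By Lemma \ref{lem_image}, it vanishes on the image of $\omega^4$.
\end{proof}

Two remarks delimit the results.
\begin{rmk}[Local systems of finite rank]
Infinite rank is necessary in this example. Let $f:Z\to B''$ be the projection and let $\mathcal W$ be a unitary local system of finite rank on $Z$. By hard Lefschetz on the fibers, $\omega^4:R^jf_\ast\mathcal W\to R^{j+8}f_\ast\mathcal W$ is a split epimorphism of local systems for $j=2,3$. Since $B''$ is homotopy equivalent to a graph, the Leray spectral sequence shows that $\omega^4:H^3(Z,\mathcal W)\to H^{11}(Z,\mathcal W)$ is surjective.
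\end{rmk}

\begin{rmk}[Galois coverings and weakly $1$-complete manifolds]
The covering $Y\to X$ is not Galois, since $\Gamma$ does not preserve $\Lambda'$. It is an infinite cyclic covering of the holomorphically convex manifold $X\times_BB'$. By Theorem \ref{thm_main} and Nakano's vanishing theorem, $Y$ has no smooth plurisubharmonic exhaustion. Our examples thus do not decide Lefschetz surjectivity with constant coefficients for Galois coverings, for weakly $1$-complete K\"ahler manifolds, or in degrees $r\leq2$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{BG} C. Benson and C. S. Gordon, \emph{K\"ahler and symplectic structures on nilmanifolds}, Topology \textbf{27} (1988), 513--518.
\bibitem{CJ} M. Col\c{t}oiu and C. Joi\c{t}a, \emph{On the separation of the cohomology of universal coverings of $1$-convex surfaces}, Adv. Math. \textbf{265} (2014), 362--370.
\bibitem{Deligne} P. Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1, Amer. Math. Soc., 1994, 115--128.
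\bibitem{Demailly} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.
\bibitem{EKPR} P. Eyssidieux, L. Katzarkov, T. Pantev and M. Ramachandran, \emph{Linear Shafarevich conjecture}, Ann. of Math. (2) \textbf{176} (2012), 1545--1581.
\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem{Gromov} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.
\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem{Kollar} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. (2) \textbf{123} (1986), 11--42.
\bibitem{Mochizuki} T. Mochizuki, \emph{$L^2$-complexes and twistor complexes of tame harmonic bundles}, arXiv:2204.10443.
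\bibitem{Nakano} S. Nakano, \emph{Vanishing theorems for weakly $1$-complete manifolds II}, Publ. Res. Inst. Math. Sci. \textbf{10} (1974), 101--110.
\bibitem{Napier} T. Napier, \emph{Convexity properties of coverings of smooth projective varieties}, Math. Ann. \textbf{286} (1990), 433--479.
\bibitem{Ohsawa} T. Ohsawa, \emph{A reduction theorem for cohomology groups of very strongly $q$-convex K\"ahler manifolds}, Invent. Math. \textbf{63} (1981), 335--354.
\bibitem{OpenAI} OpenAI, \emph{A projective fourfold with large fundamental group and non-Stein universal cover}, preprint, 2026, github.com/openai/math.
\bibitem{Saito} M. Saito, \emph{Decomposition theorem for proper K\"ahler morphisms}, Tohoku Math. J. (2) \textbf{42} (1990), 127--147.
\bibitem{Skoda} H. Skoda, \emph{Fibr\'es holomorphes \`a base et \`a fibre de Stein}, Invent. Math. \textbf{43} (1977), 97--107.
\bibitem{Takegoshi} K. Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995), 389--416.
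\end{thebibliography}

\end{document}
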